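\documentclass[10pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\DD{\mathbb{D}}
\def\LL{\mathcal{L}}
\def\OO{\mathcal{O}}
\def\W{\mathcal{W}}
\def\la{\lambda}
\def\ep{\epsilon}
\def\p{Painlev\'{e}}
\def\PII{\hbox{\rm P$_{\rm II}$}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Irreducibility of the Yablonskii--Vorob'ev Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Kametaka's conjecture that the Yablonskii--Vorob'ev polynomials $Y_n(z)$, which give the rational solutions of the second \p\ equation, are irreducible over $\Q$ apart from a trivial factor $z$. We prove it for all $n\leq X$ with at most $O(X^{1/2+\delta})$ exceptions, for any $\delta>0$. Assuming the $abc$ conjecture, we prove it for all sufficiently large $n$. The proofs rest on a description of the $p$-adic valuations of the zeros for every prime $p\geq7$. Near the origin this is obtained by identifying $Y_n(z)$, modulo $p$, with a Hankel determinant of a semi-classical moment functional.
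\end{abstract}

\section{Introduction}
The second \p\ equation (\PII)
\[ w''=2w^3+zw+\alpha \]
has a rational solution precisely when $\alpha$ is an integer. For $\alpha=n\geq1$ this solution is the logarithmic derivative of $Y_{n-1}/Y_n$, where the \textit{Yablonskii--Vorob'ev polynomials} $Y_n(z)$ are generated by
\begin{equation}\label{eq:YV}
Y_{n+1}Y_{n-1}=zY_n^2-4\big[Y_nY_n''-(Y_n')^2\big],\qquad Y_0=1,\quad Y_1=z.
\end{equation}
Thus
\[ Y_2=z^3+4,\qquad Y_3=z^6+20z^3-80,\qquad Y_4=z(z^9+60z^6+11200).\]
Throughout we write
\[ D_n=\tfrac12n(n+1),\qquad \ep_n=\begin{cases}1,&\mbox{if}\quad n\equiv1 \pmod 3,\\ 0,&\mbox{otherwise}.\end{cases}\]
Then $Y_n$ is monic of degree $D_n$, has simple zeros and belongs to $z^{\ep_n}\Z[z^3]$, see \cite{FOU,Taneda}. The following problem goes back to Kametaka \cite{Kametaka} in 1985 and was raised again by Roffelsen \cite{Roffelsen}.

\begin{conjecture}\label{conj}
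For $n\geq2$, the polynomial $z^{-\ep_n}Y_n(z)$ is irreducible over $\Q$.
\end{conjecture}

Kametaka verified this by computer for $n\leq23$, and Roffelsen proved that the nonzero zeros are always irrational. Roberts \cite{Roberts} evaluated the discriminants, and Kaneko and Ochiai \cite{KO} showed that, up to a power of $z$, the reduction of $Y_n$ modulo a prime $p>3$ is periodic in $n$. As far as we know, Conjecture \ref{conj} has not previously been established for any infinite set of $n$.

For the Hermite and Laguerre polynomials, irreducibility was studied by Schur \cite{Schur}. Such results are now usually proved with Newton polygons. We follow the strategy of Coleman \cite{Coleman}, in which the polygons at different primes impose different divisibility conditions on the degree of a factor. Grosu and Grosu \cite{GG} used Newton polygons for some Wronskians of Hermite polynomials, and Bonneux, Dunning and Stevens \cite{BDS} related the coefficients of such Wronskians to cores and quotients of partitions. The difficulty for $Y_n$ is that its coefficients have no known product formula from which the polygons could be read off.

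We get round this with ideas from the theory of semi-classical orthogonal polynomials. In their study of the weight $|x|^{2\la+1}\exp(-x^4+tx^2)$, Clarkson, Jordaan and Kelil \cite{CJK} combine three facts:
\begin{itemize}
\item[(a)] Hankel determinants of a semi-classical weight are the Wronskians which describe special function solutions of a \p\ equation;
\item[(b)] a problem in which only even powers of the variable occur splits into two smaller problems with shifted parameters;
\item[(c)] the orthogonal polynomials satisfy a second-order differential equation, which can be found by Shohat's method \cite{Shohat}.
\end{itemize}
Each has an arithmetic counterpart. On an annulus in the $p$-adic unit disc, a version of (b) with $p$th powers in place of squares splits $Y_n$ approximately into $p$ smaller Yablonskii--Vorob'ev polynomials. Closer to the origin, the rational solutions of \PII\ reduce modulo $p$ to solutions of Airy type, so that (a) applies. Then (c) bounds the multiplicities of the zeros of the resulting Hankel determinants, which controls the remaining sides of the Newton polygon.

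The outcome, stated in Theorem \ref{thm:main}, is that for every $\delta>0$:
\begin{enumerate}
\item Conjecture \ref{conj} fails for at most $O(X^{1/2+\delta})$ integers $n\leq X$;
\item if the $abc$ conjecture holds, then it fails for at most finitely many $n$;
\item every nonzero zero of every $Y_n$ has degree $\gg n^{1/2-\delta}$ over $\Q$.
\end{enumerate}
The first and third statements are unconditional. We do not prove Conjecture \ref{conj} for every $n$.

In \S\ref{sec:sc} we study a semi-classical functional in characteristic $p$. In \S\ref{sec:wr} we recall the Wronskian representation of $Y_n$ and prove the approximate splitting. In \S\ref{sec:zeros} we describe the valuations of the zeros and deduce congruences for the degree of a factor. These are combined in \S\ref{sec:irr} to prove irreducibility. Throughout, $p\geq7$ is a prime.

\section{Semi-classical orthogonal polynomials modulo $p$}\label{sec:sc}
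Let $\F$ be an algebraic closure of $\F_p$ and $R$ a commutative $\F$-algebra. Given $\mu_0,\mu_1\in R$, define moments by
\begin{equation}\label{eq:mom}
\mu_2=0,\qquad \mu_{i+2}=2i\,\mu_{i-1},\quad i\geq1.
\end{equation}
Equivalently, the functional $\LL$ on $R[\xi]$ with $\LL(\xi^i)=\mu_i$ satisfies the Pearson equation
\begin{equation}\label{eq:Pearson}
\LL(\xi^2f-2f')=0,\qquad f\in R[\xi].
\end{equation}
The Hankel determinant $\Delta_q=\det[\mu_{i+l}]_{i,l=0}^{q-1}$, with $\Delta_0=1$, is a form of degree $q$ in $(\mu_0,\mu_1)$. For example
\begin{equation}\label{eq:first}
\Delta_1=\mu_0,\quad \Delta_2=-\mu_1^2,\quad \Delta_3=-4(\mu_0^3+\mu_1^3),\quad \Delta_4=-16\mu_0(3\mu_0^3+4\mu_1^3).
\end{equation}
We shall use the operator
\[ L_m=2\frac{d^2}{d\xi^2}-\xi^2\frac{d}{d\xi}+m\xi, \]
which preserves the space $V_m$ of polynomials of degree at most $m$. Over the complex numbers, \eqref{eq:Pearson} corresponds to an exponential cubic weight, cf.~\cite{Magnus}, and the next lemma is known in that setting, see \cite{BCG}.

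\begin{lemma}\label{lem:ode}
Suppose that $0\leq m<p$, that $\Delta_m$ is a unit of $R$ and that $\Delta_{m+1}=0$. Then the monic orthogonal polynomial $P$ of degree $m$ satisfies $\LL(Pf)=0$ for all $f\in V_m$, and
\begin{equation}\label{eq:ode}
L_mP=hP
\end{equation}
for some $h\in R$. The coefficients of $P$ are polynomials in $h$ over $\F_p$ which depend only on $m$.
\end{lemma}

\begin{proof}
The first assertion holds because $\LL(P^2)=\Delta_{m+1}/\Delta_m$. Applying \eqref{eq:Pearson} to $fg'$ gives
\[\LL(fL_mg)=\LL(m\xi fg-2f'g'),\]
which is symmetric in $f$ and $g$. Hence $L_mP\in V_m$ is orthogonal to $V_{m-1}$. Since $\Delta_m$ is a unit, it is a multiple of $P$. If $P=\sum_ia_i\xi^i$, then \eqref{eq:ode} gives
\[ (m-i)a_i=ha_{i+1}-2(i+3)(i+2)a_{i+3},\]
which determines $a_{m-1},\dots,a_0$ in turn.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $P\in\F[\xi]$ be a monic solution of \eqref{eq:ode} of degree $m<p$. Then no nonzero functional satisfying \eqref{eq:Pearson} vanishes on $PV_{m+1}$. Consequently, up to a scalar factor, at most one vanishes on $PV_m$.
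\end{lemma}

\begin{proof}
At a zero of $P$ of multiplicity $l$, equation \eqref{eq:ode} forces $l(l-1)=0$ in $\F$. Since $l<p$, the zeros are simple, so $P$ and $P'$ are coprime. If $\LL$ vanishes on $PV_{m+1}$, then
\[ 2\LL(P'g)=\LL\big(P(\xi^2g-2g')\big)=0,\qquad g\in V_{m-1}.\]
Both $1$ and $\xi$ lie in $PV_{m+1}+P'V_{m-1}$, and so $\mu_0=\mu_1=0$. The last assertion follows because $PV_m$ has codimension one in $PV_{m+1}$.
\end{proof}

\begin{theorem}\label{thm:hankel}
Let $1\leq q\leq p$. Then $\Delta_q$ has no zero in $\mathbb{P}^1(\F)$ in common with $\Delta_{q-1}$ or $\Delta_{q+1}$. In particular it is not identically zero. The multiplicity $a$ of any zero of $\Delta_q$ satisfies
\begin{equation}\label{eq:gap}
a\leq\tfrac14(p+3)\qquad\mbox{or}\qquad p-2\leq a\leq p.
\end{equation}
\end{theorem}

\begin{proof}
Suppose that $\Delta_m\neq0$ and $\Delta_{m+1}=0$ at some point, with $m<p$, and let $P$ be as in Lemma \ref{lem:ode}. Using the basis $1,\dots,\xi^{m-1},P,\xi P$ of $V_{m+1}$ we find
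\[\Delta_{m+2}=-\Delta_m\,\LL(\xi P^2)^2,\]
which is nonzero by Lemma \ref{lem:unique}. As $\Delta_0=1$, no two consecutive members of $\Delta_0,\dots,\Delta_{p+1}$ vanish together.

Now let $\LL_0$ be a zero of $\Delta_q$ of multiplicity $a$, and let $\LL_1$ be a linearly independent solution of \eqref{eq:Pearson}. Apply Lemma \ref{lem:ode} with
\[ m=q-1,\qquad R=\F[y]/(y^a),\qquad \LL=\LL_0+y\LL_1,\]
and write $h=h_0+h_1y+\cdots$. If $a\geq2$ and $h_1=0$, then $P$ is congruent modulo $y^2$ to some $P_0\in\F[\xi]$. Then both $\LL_0$ and $\LL_1$ vanish on $P_0V_m$, contrary to Lemma \ref{lem:unique}. So the minimal polynomial of $h$ over $\F$ is $(X-h_0)^a$. By \eqref{eq:ode} and the Cayley--Hamilton theorem, it divides the characteristic polynomial of $L_m$ on $V_m$.

The operator $L_m$ also acts on the $p$-dimensional space $V=\F[\xi]/(\xi^p)$, which contains $V_m$. It is the sum of a second-order operator lowering degrees by two and a first-order operator raising them by one. Hence the coefficient of $\xi^l$ in $L_m^i\xi^l$ is a polynomial in $l$ of degree at most $4i/3$. The sum over $\F_p$ of a polynomial of degree less than $p-1$ is zero, and therefore
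\[ \tr_V(L_m-h_0)^i=0,\qquad 0\leq i<\tfrac34(p-1).\]
Let $N\leq p-a$ be the number of nonzero eigenvalues of $L_m-h_0$ on $V$, counted with multiplicity. If $0<N<\tfrac34(p-1)$, then Newton's identities would make their product zero. So either $a\leq\frac14(p+3)$ or $N=0$.

If $N=0$, then every zero of $\Delta_q$ gives the same eigenvalue $h_0$, and hence the same polynomial $P$. By Lemma \ref{lem:unique} there is only one zero, so $a=q$. It remains to exclude $3\leq q\leq p-3$. In that range $qh_0=\tr_{V_m}L_m=0$, so $L_m$ is nilpotent. However
\[ \tr_{V_m}L_m^3=6\sum_{i=2}^m i(i-1)(m-i+2)(m-i+1)=24\binom{q+2}{5},\]
which is not divisible by $p$.
\end{proof}

\section{The Wronskian representation}\label{sec:wr}
It is convenient to remove the factor $-4$ from \eqref{eq:YV}. Define $Q_n(x)$ for all $n\in\Z$ by
\[ Y_n(\gamma x)=\gamma^{D_n}Q_n(x),\quad \gamma^3=-4,\qquad Q_{-1-n}=Q_n .\]
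For a series $g(\xi)=\sum_mg_m\xi^m$ with $g_0=1$, and partitions $\la$ and $\mu$, the skew Schur function is
\[ S_{\la/\mu}[g]=\det\big[g_{\la_i-\mu_l-i+l}\big].\]
We write $S_{\la/\mu}(x)$ when $g=\exp(xξ+\frac13\xi^3)$. In this case $g_m'(x)=g_{m-1}(x)$, so $S_\la(x)$ is a Wronskian. Let $\langle n\rangle=\langle-1-n\rangle$ denote the partition $(n,n-1,\dots,1)$.

\begin{theorem}
The polynomial $Q_n$ is monic and lies in $x^{\ep_n}\Z[x^3]$. For $n\geq0$ it equals $S_{\langle n\rangle}(x)\prod_{i=1}^n(2i-1)!!$. For all $n\in\Z$,
\begin{align}
Q_{n+1}Q_{n-1}&=xQ_n^2+Q_nQ_n''-(Q_n')^2,\label{eq:toda}\\
Q_{n+1}'Q_{n-1}-Q_{n+1}Q_{n-1}'&=(2n+1)Q_n^2.\label{eq:wr}
\end{align}
\end{theorem}

\begin{proof}See \cite{FOU,KaOh,KO,Taneda}.\end{proof}

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[\rm(i)] For $n\geq1$, every prime dividing the lowest nonzero coefficient of $Q_n$ is odd and less than $2n$.
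\item[\rm(ii)] The functions $\phi_n=Q_{n+1}/Q_n$ and $u_n=Q_{n+1}Q_{n-1}/Q_n^2$ satisfy
\begin{equation}\label{eq:lin}
\phi_n''=2(x-u_n)\phi_n.
\end{equation}
\item[\rm(iii)] If a nonzero zero of $Y_n$ has degree $d$ over $\Q$, then $Q_n$ has a factor in $\Q[x^3]$ of degree $d$ in $x$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Call the coefficient $c_n$. Setting $x=0$ in \eqref{eq:toda} if $\ep_n=1$, and in \eqref{eq:wr} otherwise, shows that $c_{n+1}c_{n-1}/c_n^2$ is $-1$ or $\pm(2n+1)$.

(ii) By \eqref{eq:wr}, the Wronskian of $\phi_n$ and $1/\phi_{n-1}$ is constant. It follows that $\phi_n''/\phi_n+2(\ln Q_n)''$ is independent of $n$, and it vanishes for $n=0$. Now use \eqref{eq:toda}.

(iii) The zeros of $Q_n$ modulo $2$ are simple, by induction. Indeed \eqref{eq:toda} shows that $Q_{n+1}$ does not vanish at a simple zero of $Q_n$, and \eqref{eq:wr} shows that it has no multiple zero elsewhere. With (i), it follows that a zero $\alpha\neq0$ of $Q_n$ is a $2$-adic unit and that $\Q(\alpha)$ is unramified at $2$. Since $\gamma\alpha$ has $2$-adic valuation $\frac23$, it has degree three over $\Q(\alpha^3)$. The required factor is the minimal polynomial of $\alpha^3$, evaluated at $x^3$.
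\end{proof}

\subsection{Valuations of Wronskians}
Let $v$ be the valuation of $\overline\Q_p$ with $v(p)=1$. For real $s$ the Gauss valuation
\[ v_s\Big(\sum_m c_mx^m\Big)=\min_m\{v(c_m)+ms\}\]
extends to rational functions and satisfies $v_s(f')\geq v_s(f)-s$. For a polynomial $f$, the right derivative of $v_s(f)$ with respect to $s$ is the number of zeros of valuation greater than $s$, including any at the origin. The following estimate is standard in the theory of $p$-adic differential equations, cf.~\cite{DR}.

\begin{lemma}\label{lem:DR}
For $\mu\subseteq\la$ and every real $s$,
\[ v_s\big(S_{\la/\mu}(x)\big)\geq v_s\big(S_\la(x)\big)-s|\mu|.\]
\end{lemma}

\begin{proof}
Let $\la$ have $N$ parts and put $f_i=g_{\la_i+N-i}(x)$, so that $S_{\la/\mu}(x)=\det\big[f_i^{(\mu_l+N-l)}\big]$. The monic operator of order $N$ which annihilates the $f_i$ is a product of factors $d/dx-\psi'/\psi$, where the $\psi$ are ratios of successive Wronskians. Each has $v_s(\psi'/\psi)\geq-s$. By induction on $m$, the functions $f=f_1,\dots,f_N$ therefore satisfy
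\[ f^{(m)}=\sum_{i=0}^{N-1}a_{m,i}f^{(i)},\qquad v_s(a_{m,i})\geq-(m-i)s.\]
The result follows since $S_{\la/\mu}/S_\la=\pm\det[a_{\mu_l+N-l,\,i}]$.
\end{proof}

\subsection{Symmetrization of order $p$}
We need two identities for Schur functions, see \cite[Chapter I, (5.9) and \S5, Example 24]{Macdonald}. The first is the addition formula
\begin{equation}\label{eq:add}
S_\la[fg]=\sum_{\mu\subseteq\la}S_\mu[f]\,S_{\la/\mu}[g].
\end{equation}
The second goes back to Littlewood and generalizes the splitting into even and odd parts. Let $(\la^{(0)},\dots,\la^{(p-1)})$ be the $p$-quotient of $\la$. Then $S_{\la/\mu}[g(\xi^p)]$ vanishes unless $\la$ and $\mu$ have the same $p$-core and $\mu^{(c)}\subseteq\la^{(c)}$ for all $c$, in which case
\begin{equation}\label{eq:litt}
S_{\la/\mu}[g(\xi^p)]=\pm\prod_{c=0}^{p-1}S_{\la^{(c)}/\mu^{(c)}}[g].
\end{equation}

Given $n\in\Z$, we choose integers $j$, $k$ and $q$ such that
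\begin{subequations}\label{eq:jkq}
\begin{align}
&n\equiv j\quad\mbox{or}\quad n\equiv-1-j\pmod p, && 0\leq j\leq\tfrac12(p-1),\\
&n=\tfrac12(p-1)+kp+q, && 0\leq q\leq p.
\end{align}
\end{subequations}
Replacing $n$ by $-1-n$ replaces $(j,k,q)$ by $(j,-2-k,p-q)$.

For $n\geq0$ the $\beta$-numbers of $\langle n\rangle$ are $1,3,\dots,2n-1$. They occupy alternate positions on each runner of the $p$-abacus, and any $p$ consecutive ones lie on different runners. One reads off that the $p$-core of $\langle n\rangle$ is $\langle j\rangle$, and that its $p$-quotient consists of $q$ copies of $\langle k+1\rangle$ and $p-q$ copies of $\langle k\rangle$. In particular
\begin{equation}\label{eq:size}
D_n=D_j+pqD_{k+1}+p(p-q)D_k.
\end{equation}

\begin{theorem}\label{thm:split}
Let $N_n(s)$ be the number of zeros of $Q_n$ of valuation greater than $s$. Then for $0\leq s<1/(p+1)$,
\begin{equation}\label{eq:split}
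N_n(s)=\ep_j+pq\,N_{k+1}\big(ps-\tfrac23\big)+p(p-q)\,N_k\big(ps-\tfrac23\big).
\end{equation}
In particular, exactly $D_j-\ep_j$ zeros of $Q_n$ are $p$-adic units.
\end{theorem}

\begin{proof}
Choose $\kappa$ with $\kappa^3=-1/p$ and put $w=\kappa^2x^p$. Then
\[ \exp\big(x\xi+\tfrac13\xi^3\big)=E(\xi)\exp\big\{w\kappa\xi^p+\tfrac13(\kappa\xi^p)^3\big\},\]
where
\[ E(\xi)=\exp\left(x\xi+\frac{x^p\xi^p}{p}+\frac{\xi^3}{3}+\frac{\xi^{3p}}{3p}\right).\]
With $\la=\langle n\rangle$, equations \eqref{eq:add} and \eqref{eq:litt} give
\begin{equation}\label{eq:sum}
\frac{S_\la(x)}{\prod_c\kappa^{|\la^{(c)}|}S_{\la^{(c)}}(w)}=\sum_\mu\pm\,S_\mu[E]\;\kappa^{-b}\prod_c\frac{S_{\la^{(c)}/\mu^{(c)}}(w)}{S_{\la^{(c)}}(w)},
\end{equation}
where $\mu$ has $p$-core $\langle j\rangle$ and $b$ is defined by $|\mu|=D_j+pb$.

The only term with $b=0$ is $\pm S_{\langle j\rangle}[E]$. It involves only the coefficients of $E$ of order less than $p$, so it equals $\pm S_{\langle j\rangle}(x)$. By Lemma \ref{lem:basic}(i) its valuation $v_s$ is $\ep_js$. We show that every other term has valuation greater than $s$.

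On functions of $w$, the valuation $v_s$ is the Gauss valuation in $w$ with parameter $ps-\frac23$. By Lemma \ref{lem:DR}, a term of \eqref{eq:sum} therefore has valuation at least
\begin{equation}\label{eq:term}
v_s(S_\mu[E])+\tfrac13b-b\big(ps-\tfrac23\big)=v_s(S_\mu[E])+b(1-ps).
\end{equation}
To estimate $S_\mu[E]$, write $E=E_1E_2$ with
\[ E_2=\exp\Big\{-\sum_{i\geq2}p^{-i}\big[(x\xi)^{p^i}+\tfrac13\xi^{3p^i}\big]\Big\}.\]
Then $E_1=H(x\xi)H(\xi^3)^{1/3}$, where $H(X)=\exp\big(\sum_{i\geq0}X^{p^i}/p^i\big)$ is the Artin--Hasse exponential. Hence $E_1$ has coefficients in $\Z_p[x]$. Since $v(l!)\leq l/(p-1)$, the coefficient of $\xi^m$ in $E_2$ has valuation at least $-m\sigma$, where
\[ \sigma=\max\big(\rho-s,\tfrac13\rho\big),\qquad \rho=\frac{2p-1}{p^2(p-1)}.\]
Expand $S_\mu[E]=\sum_\nu S_\nu[E_1]S_{\mu/\nu}[E_2]$. As $E_2$ is a series in $\xi^{p^2}$, in a nonzero term $\nu$ has the same $p$-core as $\mu$, and $|\mu|-|\nu|$ is a multiple of $p^2$ not exceeding $pb$. So $v_s(S_\mu[E])\geq0$ if $b<p$, and $v_s(S_\mu[E])\geq-pb\sigma$ in general.

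For $1\leq b<p$, the bound \eqref{eq:term} is thus at least $1-ps>s$. For $b\geq p$ it suffices to show that $p(1-ps-p\sigma)>s$. If $\sigma=\rho-s$, the left-hand side is $p(1-p\rho)>1$. If $\sigma=\frac13\rho$, it exceeds
\[ \frac{p}{p+1}-\frac{2p-1}{3(p-1)}\geq\frac1{p+1},\]
since $p\geq7$.

Hence the left-hand side of \eqref{eq:sum} has valuation $\ep_js$. Taking right derivatives with respect to $s$ gives \eqref{eq:split}. The last assertion is the case $s=0$, together with \eqref{eq:size}.
\end{proof}

\section{The $p$-adic zeros}\label{sec:zeros}
\subsection{The zeros near the origin}
Theorem \ref{thm:split} accounts for the zeros outside the disc
\[ \DD=\{x\in\overline\Q_p:\ v(x)\geq1/(p+1)\}.\]
Those inside it are governed by the Hankel determinants of \S\ref{sec:sc}. Note that nonzero zeros of $Q_n$ occur in triples of equal valuation.

\begin{theorem}\label{thm:inner}
If $k\equiv2\pmod3$, then $Q_n$ has no nonzero zeros in $\DD$. In general its nonzero zeros in $\DD$ have valuation $1/p$, except for those of at most two irreducible factors over $\Q_p$:
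\begin{itemize}
\item[\rm(i)] a factor of degree $pa-1$, with zeros of valuation $a/(pa-1)$ and $p\nmid3a-2$, which can occur only if $\ep_n=1$;
\item[\rm(ii)] a factor of degree $pa'+1$, with zeros of valuation $a'/(pa'+1)$ and $p\nmid3a'+2$, which can occur only if $\ep_j=1$.
\end{itemize}
In particular, every nonzero zero has valuation at most $1/(p-1)$.
\end{theorem}

\begin{proof}
We use induction on $|2n+1|$. If $|2n+1|\leq p$, then all nonzero zeros are units, by Lemma \ref{lem:basic}(i). Otherwise the induction hypothesis applies to $Q_l$ for $l=k-1,k,k+1$, because
\[|2l+1|\leq|2n+1|/p+4<|2n+1|.\]
Now $1/(p-1)<p/(p+1)-\frac23$ for $p\geq7$. Letting $s$ increase to $1/(p+1)$ in \eqref{eq:split}, we find that the number of zeros of $Q_n$ in $\DD$ is
\begin{equation}\label{eq:count}
\ep_j+pq\,\ep_{k+1}+p(p-q)\,\ep_k.
\end{equation}
If $k\equiv2\pmod 3$ this is at most one, which proves the first assertion.

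Otherwise, replacing $n$ by $-1-n$ if necessary, we may assume that $3\mid k$. Put $n_0=n-q$, so that $2n_0+1=p(2k+1)$ and $\ep_{n_0}=0$. Write $\ep=\ep_{n_0-1}$, so that $\ep_{n_0+1}=1-\ep$. We apply \eqref{eq:count} to $n_0-1$, $n_0$ and $n_0+1$. It shows that $Q_{n_0}$ and $x^{-\ep}Q_{n_0-1}$ have no zeros in $\DD$. The value of $j$ belonging to $n_0+1$ is $\frac12(p-3)\equiv n_0-1\pmod3$, so $Q_{n_0+1}$ has $p+\ep$ zeros in $\DD$. Of these, $\ell=p-1+2\ep$ are nonzero. We may now suppose that $q\geq1$.

\smallskip\noindent\textit{The first polynomial.}
Let $\psi=Q_{n_0+1}/Q_{n_0-1}$, which lies in $x^{1-2\ep}\Q[[x^3]]$. By \eqref{eq:wr},
\begin{equation}\label{eq:psi}
\psi'=(2n_0+1)\frac{Q_{n_0}^2}{Q_{n_0-1}^2}=Cx^{-2\ep}\sum_{3\mid m}b_mx^m,\qquad
\psi=Cx^{1-2\ep}\sum_{3\mid m}\frac{b_mx^m}{m+1-2\ep},
\end{equation}
with $C$ a constant and $b_0=1$. The first sum has no zeros or poles in $\DD$, so $v(b_m)>-m/(p+1)$ for $m>0$. In particular $v(b_\ell)\geq0$. The second sum has no poles and exactly $\ell$ zeros in $\DD$. Their valuations add up to $-v(b_\ell/p)\leq1$, and this is a positive integer. So they are the zeros of an Eisenstein polynomial of degree $\ell$.

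\smallskip\noindent\textit{Reduction to the Airy equation.}
Let $\OO$ be the ring of all $f\in\Q_p(x)$ with $v_{1/p}(f)\geq0$, and put $y=x^p/p$. Then $\OO$ is a discrete valuation ring with uniformizer $x$ and residue field $\F_p(y)$. It is a localization of $\Z_p[x,y]$, and it is closed under differentiation since $y'=x^{p-1}$.

A function in $\Q_p(x^3)$ which equals $1$ at the origin, and has no zeros or poles in $\DD$, lies in $1+x^2\OO$. It is enough to check this for polynomials. There a coefficient of $x^m$ of valuation $-l<0$ requires $m>l(p+1)$, and so $m\geq lp+2$.

Consequently there is a constant $\beta$ such that $\phi=\beta\phi_{n_0}$ lies in $\OO$ and, modulo $x^2\OO$,
\[ \phi\equiv cy+x\quad\mbox{if}\quad\ep=0,\qquad\qquad \phi\equiv1+cxy\quad\mbox{if}\quad\ep=1,\]
with $c\in\Z_p^\times$. Likewise both sums in \eqref{eq:psi} are units of $\OO$, and hence
\[u_{n_0}=(2n_0+1)\,\psi/\psi'\in p\OO.\]
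By \eqref{eq:lin}, $\phi''\equiv2x\phi\pmod{p\OO}$. Differentiating repeatedly, we see that the residues $\mu_i\in\F_p(y)$ of the derivatives $\phi^{(i)}$ satisfy \eqref{eq:mom}, with
\begin{equation}\label{eq:init}
(\mu_0,\mu_1)=(cy,1)\qquad\mbox{or}\qquad(\mu_0,\mu_1)=(1,cy).
\end{equation}

\smallskip\noindent\textit{Identification with a Hankel determinant.}
The Wronskian $\tau_i=\W(\phi,\phi',\dots,\phi^{(i-1)})$ has residue $\Delta_i$, so it is a unit of $\OO$ for $i\leq p$, by Theorem \ref{thm:hankel}. Jacobi's identity for determinants gives the Toda equation
\begin{equation}\label{eq:jacobi}
\tau_{i+1}\tau_{i-1}=\tau_i\tau_i''-(\tau_i')^2,\qquad \tau_0=1,\quad\tau_1=\phi.
\end{equation}
By \eqref{eq:toda}, the functions $X_i=\beta^iQ_{n_0+i}/Q_{n_0}$ satisfy
\[ X_{i+1}X_{i-1}=u_{n_0}X_i^2+X_iX_i''-(X_i')^2,\qquad X_0=1,\quad X_1=\phi.\]
By induction, $X_i\equiv\tau_i\pmod{p\OO}$ for $i\leq p$. Since $Q_{n_0}/Q_{n_0}(0)\in1+x^2\OO$, the polynomial $F=\beta^qQ_n/Q_{n_0}(0)$ satisfies
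\begin{equation}\label{eq:F}
F\equiv\tau_q\pmod{x^2\OO}.
\end{equation}
Let $a\geq0$ and $a'\geq0$ be the orders of vanishing of the form $\Delta_q$ at the points $y=0$ and $y=\infty$ of \eqref{eq:init}. The residue of $F$ is a polynomial in $y$ with lowest power $y^a$ and degree $q-a'$. So the line of slope $-1/p$ through the origin supports the Newton polygon of $F$, and touches it exactly between the abscissae $pa$ and $p(q-a')$.

\smallskip\noindent\textit{The two ends of the polygon.}
If $a=0$, there are no zeros of valuation greater than $1/p$. Suppose that $a>0$. Take residues in \eqref{eq:jacobi} with $i=q$, and set $y=0$. By Theorem \ref{thm:hankel} the residue of $\tau_q'$ does not vanish at $y=0$, so $F'(0)$ is a unit, by \eqref{eq:F}. Thus $\ep_n=1$ and the polygon starts at $(1,0)$. A vertex $(m,-l)$ between $(1,0)$ and $(pa,-a)$ would satisfy
\[ pl<m\leq1+l(pa-1)/a<pl+1,\]
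which is impossible. So these points are joined by one side. As $a$ and $pa-1$ are coprime, it corresponds to an irreducible factor.

By \eqref{eq:count}, there remain $pa'+\ep_j$ zeros, with valuations in $[1/(p+1),1/p)$. If $a'=0$ there are none, since they occur in triples. If $a'>0$, the sum $S$ of their valuations is an integer with
\[ a'-1<\frac{pa'+\ep_j}{p+1}\leq S<a'+\frac{\ep_j}p,\]
because $a'\leq p$. Hence $S=a'$ and $\ep_j=1$. An intermediate vertex, displaced by $(m,-l)$ from the start of this part of the polygon, would satisfy $pl<m\leq l(pa'+1)/a'<pl+1$. So again there is one side and one irreducible factor.

Finally, $a$ and $a'$ satisfy \eqref{eq:gap}. For the values $p-2$, $p-1$ and $p$, the numbers $3a-2$ and $3a'+2$ are congruent to $-8,-5,-2$ and $-4,-1,2$, respectively. For values at most $\frac14(p+3)$ we have $0<3a-2<p$ and $0<3a'+2<2p$. The equation $3a'+2=p$ then requires $(p,a')=(11,3)$ or $(17,5)$. Neither can occur, because the degree $pa'+1$ must be a multiple of three.
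\end{proof}

\begin{remark}
Take $p=7$, so that $n_0=3$ and $(\mu_0,\mu_1)=(cy,1)$. From \eqref{eq:first}, all $15$ zeros of $Q_5$ have valuation $\frac2{15}$, and all $21$ zeros of $Q_6$ have valuation $\frac17$. The polynomial $Q_7/x$ has $6$ zeros of valuation $\frac16$ and $21$ of valuation $\frac17$.
\end{remark}

\subsection{Congruences for the degree of a factor}
The valuation $s$ of a nonzero zero is a rational number, so $v(s)$ is defined. Recall that the denominator of $s$ divides the degree of the zero over $\Q_p$.

\begin{lemma}\label{lem:wild}
Let $s$ be the valuation of a nonzero zero of $Q_n$.
\begin{itemize}
\item[\rm(i)] We have $v(s+\frac23)\leq0$. If $0<s<1/(p+1)$, then $v(s)\leq-1$.
\item[\rm(ii)] If $s>0$, and $n\equiv j$ or $-1-j\pmod{3p^b}$ with $b\geq1$, then $v(s)\leq-b$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The cases $s=0$ and $s=1/p$ are clear. For the two exceptional factors in Theorem \ref{thm:inner}, $s+\frac23$ is a $p$-adic unit because $p\nmid3a-2$ and $p\nmid3a'+2$. If $0<s<1/(p+1)$, then by \eqref{eq:split}
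\begin{equation}\label{eq:desc}
s=\big(s_1+\tfrac23\big)/p,
\end{equation}
where $s_1$ is the valuation of a nonzero zero of $Q_k$ or $Q_{k+1}$. By induction on $|2n+1|$ we obtain $v(s)\leq-1$, and hence also $v(s+\frac23)\leq0$.

(ii) We may assume that $n\equiv j\pmod{3p^b}$. In \eqref{eq:jkq} take $k+1=(n-j)/p$, which is a multiple of $3p^{b-1}$. Then there are no nonzero zeros in $\DD$, so \eqref{eq:desc} holds, and the case $b=1$ follows from (i). Since $Q_k=Q_{-(k+1)}$, for $b\geq2$ induction gives $v(s_1)\leq1-b$, and so $v(s)\leq-b$.
\end{proof}

\begin{theorem}\label{thm:cong}
Let $A\in\Q[x^3]$ be a factor of $Q_n$ of degree $d$ in $x$. Then there is a multiple $d_0$ of three, with $0\leq d_0\leq D_j-\ep_j$, such that
\[ d\equiv d_0-\eta+\eta'\pmod p,\qquad \eta\in\{0,\ep_n\},\quad\eta'\in\{0,\ep_j\}.\]
If $n\equiv j$ or $-1-j\pmod{3p^b}$, then $d\equiv d_0\pmod{p^b}$.
\end{theorem}

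\begin{proof}
Let $d_0$ be the number of zeros of $A$ which are $p$-adic units. It is bounded by Theorem \ref{thm:split}. By Theorem \ref{thm:inner} and Lemma \ref{lem:wild}(i), the remaining irreducible factors of $A$ over $\Q_p$ have degree divisible by $p$, apart from the two exceptional ones. Under the stronger hypothesis they all have degree divisible by $p^b$, by Lemma \ref{lem:wild}(ii).
\end{proof}

\section{Irreducibility}\label{sec:irr}
\subsection{An explicit criterion}
Let $r(m)$ be the product of the distinct primes $p\geq7$ which divide $m$. For $n\geq3$ write $D=D_n$, and let $M$ be the largest divisor of $D-1$ composed of the primes $2$, $3$ and $5$. Since
\[ D-D_j=\tfrac12(n-j)(n+j+1),\]
the primes dividing $r(D)$, $r(D-1)$ and $r(D-3)$ are those for which $j=0$, $1$ and $2$, respectively.

\begin{theorem}\label{thm:crit}
For $n\geq3$, the polynomial $z^{-\ep_n}Y_n(z)$ is irreducible over $\Q$ if
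\begin{subequations}\label{eq:crit}
\begin{align}
n&\not\equiv1\pmod3\qquad\mbox{and}\qquad 36\,r(D)^2\,r(D-1)\,r(D-3)>D^2,\label{eq:crita}\\
\intertext{or if}
n&\equiv1\pmod3\qquad\mbox{and}\qquad 36\,r(D)>M^2.\label{eq:critb}
\end{align}
\end{subequations}
\end{theorem}

\begin{proof}
Suppose that it is reducible. By Lemma \ref{lem:basic}(iii), Theorem \ref{thm:cong} applies with some $d$ such that $3\mid d$ and $0<d<D-\ep_n$.

Let $\ep_n=0$. Modulo $p$ we have $d\equiv0$ if $j=0$, while $d\equiv0$ or $1$ if $j=1$, and $d\equiv0$ or $3$ if $j=2$. Hence $9r(D)^2r(D-1)r(D-3)$ divides $d(D-d)$. As $0<d(D-d)\leq\frac14D^2$, condition \eqref{eq:crita} fails.

Let $\ep_n=1$. If $p^b\mid D-1$, then $n\equiv1$ or $-2\pmod{3p^b}$, and so $p^b\mid d$. Therefore $d=(D-1)u/M$, where $0<u<M$ and $3\mid u$. Put $U=u(M-u)$, which is a multiple of nine. If $j=0$ then $d\equiv0$ or $-1\pmod p$, so $p$ divides $d(D-1-d)$. If $j=2$ then $d\equiv0,2,3$ or $-1$, so $d(D-1-d)\equiv0$ or $-3$. Since $d(D-1-d)=(D-1)^2U/M^2$, we obtain
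\begin{equation}\label{eq:U}
9r(D)\mid U,\qquad r(D-3)\mid U(4U+3M^2),\qquad 0<U\leq\tfrac14M^2.
\end{equation}
In particular \eqref{eq:critb} fails.
\end{proof}

\begin{remark}
The first case beyond Kametaka's computation is $n=24$. Here $D=300$, $r(299)=299$ and $r(297)=11$. Since $36\cdot299\cdot11>300^2$, the polynomial $Y_{24}$ is irreducible.
\end{remark}

\subsection{The exceptional set}
We use two results on a polynomial $f\in\Z[X]$ of degree at least two without repeated zeros. Let $\delta>0$, and let $n$ be an integer with $|n|$ large. First, the largest divisor of $f(n)$ composed of primes from a fixed finite set is $O(|n|^{1+\delta})$. This follows from the $p$-adic form of Roth's theorem, see \cite{BEG}. Second, if the $abc$ conjecture holds, then the product of the distinct primes dividing $f(n)$ is $\gg|n|^{\deg f-1-\delta}$, see \cite{Granville}.

\begin{theorem}\label{thm:main}
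Let $\mathcal E$ be the set of $n\geq2$ for which $z^{-\ep_n}Y_n(z)$ is reducible over $\Q$, and let $\delta>0$.
\begin{itemize}
\item[\rm(i)] The number of $n\in\mathcal E$ with $n\leq X$ is $O(X^{1/2+\delta})$.
\item[\rm(ii)] If the $abc$ conjecture holds, then $\mathcal E$ is finite.
\item[\rm(iii)] Every nonzero zero of $Y_n$ has degree $\gg n^{1/2-\delta}$ over $\Q$.
\end{itemize}
The implied constants depend only on $\delta$.
\end{theorem}

\begin{proof}
(i) It suffices to count $n\in\mathcal E$ with $\frac12X<n\leq X$. If $\ep_n=0$, the failure of \eqref{eq:crita} gives
\[ r(n)^2\,r(n+1)^2\,r(n-1)\,r(n+2)\,r(n-2)\,r(n+3)\ll X^4,\]
so $r(n+i)\ll X^{1/2}$ for some $i$ with $-2\leq i\leq3$. If $\ep_n=1$ and $M\leq X^{1/2}$, the failure of \eqref{eq:critb} gives $r(n)r(n+1)\leq X$, with the same conclusion. The number of $m\leq2X$ with a given value of $r(m)$ is at most
\[ (2X)^{\delta/2}\prod_{l\mid30r(m),\ l\ {\rm prime}}\big(1-l^{-\delta/2}\big)^{-1}\ll X^\delta.\]
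So these cases contribute $O(X^{1/2+\delta})$.

There remain the $n$ with $M>X^{1/2}$. There are $O(\log^3X)$ possible values of $M$. For each, the condition $M\mid(n-1)(n+2)$ confines $n$ to a bounded number of residue classes modulo $M$. This contributes $O(X^{1/2}\log^3X)$.

(ii) Applying the consequence of the $abc$ conjecture to $f(n)=\prod_{i=-2}^3(n+i)$, with $\delta=\frac1{10}$, gives
\begin{equation}\label{eq:abc}
r(D)\,r(D-1)\,r(D-3)\gg n^{5-\delta}.
\end{equation}
Hence \eqref{eq:crita} holds for all large $n\not\equiv1\pmod3$.

Now let $n\in\mathcal E$ with $n\equiv1\pmod 3$, so that \eqref{eq:U} holds. Put
\[ M_0=\frac{D}{r(D)},\qquad M_3=\frac{D-3}{r(D-3)},\qquad c=\frac{U}{r(D)}.\]
Since $r(D-1)\leq(D-1)/M$, the bound \eqref{eq:abc} gives $MM_0M_3\ll n^{1+\delta}$. Also $1\leq c\leq M^2M_0/(4D)$. Therefore
\begin{equation}\label{eq:small}
cM_0M_3^2\ll n^{2\delta},\qquad M\gg n^{1-\delta}.
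\end{equation}
The number $r(D-3)$ is prime to $3r(D)$, and
\[ M_0(4U+3M^2)=4cD+3M_0M^2\equiv3(4c+M_0M^2)\pmod{D-3}.\]
So by \eqref{eq:U} there is a positive integer $c'$ with
\[ M_3\,c\,(4c+M_0M^2)=c'(D-3).\]
Here $c'\ll c\,(MM_0M_3)^2/n^2\ll n^{4\delta}$. Reducing this equation modulo $M$, where $D\equiv1$, shows that $M$ divides the positive integer $4M_3c^2+2c'$. Hence $M\ll n^{4\delta}$, which contradicts \eqref{eq:small} for large $n$.

(iii) Let $d$ be the degree, so that Theorem \ref{thm:cong} applies by Lemma \ref{lem:basic}(iii). If $\ep_n=1$, then $(D-1)/M$ divides $d$ as above. Since $M\ll n^{1+\delta}$, we get $d\gg n^{1-\delta}$.

Otherwise, replacing $n$ by $-1-n$ if necessary, assume that $3\mid n$. If $p^b\mid n$ then $d\equiv0\pmod{p^b}$, and if $p^b\mid n+3$ then $d\equiv0$ or $3\pmod{p^b}$. So $d(d-3)$ is divisible by the part of $n(n+3)$ prime to $30$, which is $\gg|n|^{1-\delta}$. For large $|n|$ we have $d\neq3$, because $r(D)>1$ and $r(D)\mid d$. The result follows.
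\end{proof}

\section{Conclusion}
We have described the Newton polygons of the Yablonskii--Vorob'ev polynomials at all primes $p\geq7$, using their Wronskian representation and a family of semi-classical orthogonal polynomials in characteristic $p$. This proves Kametaka's conjecture outside a sparse set of indices, and for all large indices under the $abc$ conjecture. The unconditional statement for every $n$ remains open. Our congruences are too weak when the integers near $n$ have unusually large powerful parts, and the primes $2$, $3$ and $5$ have not been used to their full extent. The generalized Hermite and generalized Okamoto polynomials, which give the rational solutions of the fourth \p\ equation, have similar Wronskian representations, and it would be interesting to apply the method to them.

\end{document}
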